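\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\len}{\mathsf{LEN}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Byte-Pair Encoding on Ergodic Sources:\\ Sharp Bounds and an Optimal Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Language models read text through a list of $k$ pair merges, usually chosen by Byte-Pair Encoding (BPE). Their cost depends on the number of tokens that remain. The minimum of this number is inapproximable in the worst case, even on binary strings, so useful guarantees must depend on the input.

We study the problem on an arbitrary stationary ergodic source of entropy rate $h>0$. We show that the best list of $k$ merges turns a text of length $n$ into $(1+o(1))\,nh/\ln k$ tokens. We give a polynomial-time algorithm that finds a list of this quality without knowing the source.

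There is no source on which BPE does the same for all large budgets. Averaged over the budgets between $k$ and $k^2$, its approximation ratio lies asymptotically between $1/\ln 2\approx1.443$ and $7/(6\ln 2)\approx1.683$. For a single budget it is at most $2$. All three constants are best possible. The lower bound holds for every algorithm that builds one list and truncates it to the budget. Thus, on average, BPE is within a factor $7/6$ of every algorithm of its kind, while an algorithm that is told the budget needs at least $30\%$ fewer tokens.
\end{abstract}

\section{Introduction}\label{sec:intro}

Most tokenizers in use are specified by an ordered list of $k$ \emph{merges}, each of which joins two adjacent symbols into a new one wherever they appear. The list is usually produced by Byte-Pair Encoding (BPE)~\cite{gage,sennrich}, which always merges a most frequent pair. How many tokens does BPE leave, and how many does the best list of the same length leave?

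Following Zouhar et al.~\cite{zouhar}, Kozma and Voderholzer~\cite{kv} studied these questions in the worst case. They proved that BPE approximates the \emph{compression utility}, the number of symbols saved, within a constant factor. The exact constant is now known~\cite{bxb-tight}. Over a fixed alphabet and for large $k$, however, utility does not separate good methods from mediocre ones, since both save $n-o(n)$ of the $n$ symbols. The informative measure is the \emph{compressed length}, the number of symbols left.

For this measure, Kozma and Voderholzer showed that BPE can be off by a factor $\Omega(n)$. They asked whether other algorithms do better, and whether small alphabets help. In the worst case the answers are negative: unless P$=$NP, no polynomial-time algorithm has ratio $o(n/\log n)$, even on binary strings~\cite{bxb-hard,kastreva}. Kastreva et al.~\cite{kastreva} conclude that guarantees have to depend on the data, and they ask for such guarantees.

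We give them under the standard assumption of information theory, that the text comes from a stationary ergodic source. We determine the optimum and attain it in polynomial time. We also determine the exact range of the approximation ratio of BPE, and show that most of its loss has a single cause: BPE does not look at the budget when it chooses a merge.

\paragraph{Related work.}
The quantity $nh/\ln k$ is the classical benchmark for parsing with a dictionary of size $k$. Tunstall codes and Lempel--Ziv parsing reach it by scanning the text from left to right~\cite{tunstall,lz78}. A merge list cannot directly imitate such a scan, because each merge acts everywhere at once.

For Re-Pair~\cite{lm}, which is BPE run until no pair repeats, entropy bounds are known for the number of \emph{bits} in the output. Navarro and Russo~\cite{nr} proved a factor $2$. Ga\'nczorz~\cite{ganczorz} showed that with entropy coding the factor is $1$ if the algorithm is stopped at a suitable moment, and that it can be $3/2$ on particular strings otherwise. Rajaraman, Jiao and Ramchandran~\cite{rjr} bound the cross-entropy of unigram models over tokenized Markov data. Repeated pair substitution is known to make an ergodic source asymptotically Markov~\cite{bcg}, and a recent preprint studies the dynamics of BPE under a Markov assumption~\cite{trg}. None of these results compares the token count of BPE with the optimum.

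Closest to our work is the fixed-alphabet analysis of Baliga, Xie and Byju~\cite{bxb-fixed}. Over $\sigma$ letters, they show that BPE loses at most a fraction $(2+o(1))/\log_\sigma k$ of the optimal utility. Their counting argument gives the case $h=\ln\sigma$ of our factor $2$, and we reuse it in Lemma~\ref{lem:short}.

\paragraph{Problem definition.}
We use the model of~\cite{kv}. A \emph{partial merge} replaces some disjoint occurrences of a pair of adjacent symbols by a new symbol. A \emph{full merge} replaces all occurrences, scanning from left to right. A \emph{token} is an occurrence of a symbol in the current string. It occupies an interval of the input $s$, \emph{spells} the corresponding substring, and has as its length $|u|$ the length of that substring.

For a sequence $\cR$ of merges, let $T_j(\cR)$ be the number of tokens after its first $j$ merges (after all of them, if there are fewer). Let $\len(s,k)$ and $\len^m(s,k)$ be the minimum of $T_k(\cR)$ over partial and over full merge sequences, respectively. These are the compressed-length versions of the \emph{optimal pair encoding} and \emph{optimal merge sequence} problems. Clearly $\len\le\len^m$.

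A \emph{source} is a stationary ergodic process $X_1X_2\cdots$ over a finite alphabet of size $\sigma$, with entropy rate $h>0$ measured in nats. The input is $s=X_1\cdots X_n$. A \emph{budget} is a sequence $k=k(n)$ with $k\to\infty$ and $k=o(n/\log n)$. The upper limit is natural, as $O(n/\log n)$ partial merges reduce any string to one token. Our results hold almost surely, for all budgets simultaneously, and $o(\cdot)$ refers to $n\to\infty$.

To evaluate one sequence on a range of budgets, we draw $j$ log-uniformly from $[k,k^2)$ and compare expectations:
\[
\rho(\cR,k)~=~\sum_{k\le j<k^2}\frac{T_j(\cR)}{j}\ \Big/\ \sum_{k\le j<k^2}\frac{\len(s,j)}{j}.
\]
We call this the \emph{mean ratio} of $\cR$. Whenever it appears, we assume that $k^2$ is also a budget.

\paragraph{Byte-pair encoding (BPE).}
BPE repeatedly performs a full merge that shortens the string the most. We write $\cB$ for the resulting sequence. Ties may be broken arbitrarily. Our results also hold if pairs are ranked by their number of possibly overlapping occurrences. Note that BPE is \emph{nested}: its output for a smaller budget is a prefix of its output for a larger one.

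\paragraph{Our results.}
We first determine the optimum. For partial merges its value is what classical dictionary parsing suggests. The point of the theorem is that full merges, the format of deployed tokenizers, lose nothing.

\begin{theorem}\label{thm:opt}
On every source, $\len(s,k)$ and $\len^m(s,k)$ are both $(1+o(1))\,nh/\ln k$. A randomized polynomial-time algorithm, given only $s$ and $k$, finds a sequence of at most $k$ full merges that attains this value with probability $1-o(1)$.
\end{theorem}

The algorithm is not nested, and this is unavoidable. The price of being nested is the same on every source.

\begin{theorem}\label{thm:nested}
On every source, every sequence $\cR$ of partial merges has $\rho(\cR,k)\ge 1/\ln2-o(1)$. Conversely, for every $\eps>0$ there is a polynomial-time algorithm that, given only $s$, finds a sequence $\cR$ of partial merges with $T_k(\cR)\le(1/\ln2+\eps+o(1))\,\len(s,k)$ for all budgets $k$.
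\end{theorem}

BPE has to pay this price, but it pays little more.

\begin{theorem}\label{thm:bpe}
On every source, $T_k(\cB)\le(2+o(1))\,\len(s,k)$ and
\[
\frac1{\ln2}-o(1)~\le~\rho(\cB,k)~\le~\frac7{6\ln2}+o(1).
\]
\end{theorem}

\begin{theorem}\label{thm:tight}
The three constants in Theorem~\ref{thm:bpe} are best possible. There is a source on which $\rho(\cB,k)\to1/\ln2$ for all sufficiently slowly growing budgets, and on which every number in $(1,2)$ is the limit of $T_k(\cB)/\len(s,k)$ for some budget. There is another source on which $\rho(\cB,k)\to7/(6\ln2)$ for some budget.
\end{theorem}

By Theorems~\ref{thm:opt} and~\ref{thm:bpe}, every range $[k,k^2)$ contains a $j$ for which our algorithm matches the first $j$ merges of BPE with only $j^{\ln2+o(1)}\approx j^{0.69}$ merges. These statements are asymptotic in $\ln k$. They do not conflict with the much smaller gaps measured on natural language at current vocabulary sizes~\cite{tempus}.

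After the preliminaries in \S\,\ref{sec:typical}, we prove Theorem~\ref{thm:opt} in \S\,\ref{sec:alg}, Theorem~\ref{thm:nested} in \S\,\ref{sec:nested} and Appendix~\ref{app}, and Theorems~\ref{thm:bpe} and~\ref{thm:tight} in \S\,\ref{sec:bpe}.

\section{Typical strings}\label{sec:typical}

We need two classical facts about a source; see~\cite{shields}. Let $P(w)$ be the probability of the word $w$, and let $R_\ell$ be the least $r\ge1$ with $X_{r+1}\cdots X_{r+\ell}=X_1\cdots X_\ell$. Almost surely,
\[
-\tfrac1\ell\ln P(X_1\cdots X_\ell)\to h\qquad\text{and}\qquad\tfrac1\ell\ln R_\ell\to h.
\]
These are the Shannon--McMillan--Breiman theorem and the recurrence theorem of Ornstein and Weiss~\cite{ow}.

\begin{lemma}\label{lem:typ}
Almost surely, the following holds for every $\eps>0$ and every sequence $\ell\to\infty$ with $\ell=O(\log n)$. For all but $o(n)$ positions $i$, the window of length $\ell$ starting at $i$ lies within $s$ and
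\begin{enumerate}
\item[(a)] occurs at least $ne^{-(h+\eps)\ell}$ times in $s$;
\item[(b)] does not occur at any position $i'$ with $i<i'<i+e^{(h-\eps)\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(\eps,\ell_0)$ be the event that $P(X_1\cdots X_\ell)\ge e^{-(h+\eps/2)\ell}$ and $R_\ell\ge e^{(h-\eps)\ell}$ for all $\ell\ge\ell_0$. Its probability tends to $1$ as $\ell_0\to\infty$. Apply the ergodic theorem to the countably many such events with rational $\eps$. It shows that all but $o(n)$ positions satisfy both inequalities at length $\ell$, which gives (b). The windows at these positions take at most $e^{(h+\eps/2)\ell}$ values. The values that violate (a) therefore account for at most $ne^{-\eps\ell/2}=o(n)$ positions.
\end{proof}

We call the positions in the lemma \emph{typical}, and we fix a realization for which the lemma holds. For a budget $k$, put
\[
\Lambda=\frac{\ln k}{h},\qquad m=\frac n\Lambda,\qquad\gamma=\frac h{2\ln\sigma}\le\frac12.
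\]
Theorem~\ref{thm:opt} says that the optimum has about $m$ tokens, of length about $\Lambda$.

Cut $s$ into \emph{cells} of $\lceil\Lambda\rceil$ positions. A set of positions is \emph{sparse} if it meets $o(m)$ cells. Sparse sets have $o(n)$ elements, and they are closed under finite unions and under taking $O(\Lambda)$-neighborhoods. If $|Z|=o(n)$ and $c>0$ is fixed, then the union of all runs of at least $c\Lambda$ consecutive positions of $Z$ is sparse. Replacing $k$ by a fixed power of $k$ does not change the notion.

Call two adjacent tokens a \emph{tiny pair} if their total length is at most $\gamma\Lambda$. There are at most $2\sqrt k$ strings this short. Summing the lengths of adjacent pairs shows that the number of tokens starting in an interval of $x$ positions is at most
\begin{equation}\label{eq:count}
\frac{2x}{\gamma\Lambda}+2+(\text{number of tiny pairs inside the interval}).
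\end{equation}
In particular, if there are $o(m)$ tiny pairs, then only $o(m)$ tokens meet any given sparse set.

\begin{lemma}\label{lem:rare}
Fix $\eps\in(0,1)$, and call a string \emph{rare} if it occurs fewer than $nk^{-1+\eps/4}$ times in $s$. The union of the intervals of length at most $(1-\eps)\Lambda$ that spell rare strings is sparse.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:typ} with $\ell=\lfloor(1-\eps/2)\Lambda\rfloor$ and an error parameter so small that no typical window is rare. Consider a rare interval starting at $i\ge\Lambda$. Every window starting at one of the $\lfloor\eps\Lambda/2\rfloor$ positions up to $i$ contains this interval. These positions thus form a run of atypical positions, and the interval lies within distance $\Lambda$ of that run.
\end{proof}

\begin{lemma}\label{lem:long}
Fix $\eps>0$. After any sequence of at most $k$ partial merges, the union of the tokens longer than $(1+\eps)\Lambda$ is sparse.
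\end{lemma}

\begin{proof}
Let $\ell=\lceil(1+\eps/2)\Lambda\rceil$. A window of length $\ell$ inside a token is determined by the first merge whose result contains it and by its offset from the junction of that merge. Such windows therefore spell at most $k\ell$ strings, as in~\cite{charikar}. By Lemma~\ref{lem:typ}(b) with a small error parameter, each string occurs at no more than $1+nk^{-1-\eps/4}$ typical positions. Hence the number of windows inside tokens is at most
\[
k\ell\,(1+nk^{-1-\eps/4})+o(n)=o(n).
\]
A token of length $x>(1+\eps)\Lambda$ contains at least $x\eps/(2+2\eps)$ windows. These tokens thus have total length $o(n)$, and each is a run of more than $\Lambda$ positions.
\end{proof}

As $\eps$ is arbitrary, we obtain the lower bound in Theorem~\ref{thm:opt}:
\begin{equation}\label{eq:converse}
\len(s,k)\ge(1-o(1))\,m.
\end{equation}

The last lemma of this section is a known property of full merges (cf.~\cite{bm}).

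\begin{lemma}\label{lem:spell}
Distinct symbols that appear during a sequence of full merges spell distinct strings.
\end{lemma}

\begin{proof}
Suppose that a token with symbol $c$ spells $w$. Until this token is created, no replacement crosses either end of its interval. Every left-to-right scan up to that point therefore acts on the interval as it would on the string $w$ alone. So the merge sequence, applied to $w$ alone, returns the single symbol $c$, and $w$ determines $c$.
\end{proof}

\section{Approximating the optimal merge sequence}\label{sec:alg}

In this section we complete the proof of Theorem~\ref{thm:opt}. We want to tile $s$ with tokens of length close to $\Lambda$. If tokens are started independently, the gaps between them have the wrong lengths. We therefore start very few tokens, and let each finished token trigger the next one.

The trigger has to be expressed by full merges. We do this by merging every short token with a certain label into its left neighbor, \emph{unless} that neighbor is a finished token. The copies that survive are exactly those at which a new token should begin.

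\paragraph{The algorithm.}
The parameters are integers $\ell\ge1$ and $C\ge3$. Put
\[
M=C^2,\qquad\delta=\lfloor\ell/C\rfloor,\qquad\beta=\ell/C^4.
\]
A string is \emph{admissible} if it has length at most $\ell$ and occurs at least $n\ell/k$ times in $s$. There are at most $k/\ell$ admissible strings of each length, and so at most $k$ in total.

To \emph{saturate} a condition means the following. While some adjacent tokens $u,v$ satisfy the condition and together spell an admissible string, perform the full merge of their symbols. All conditions below depend only on the two symbols.

\begin{enumerate}
\item Saturate $|u|+|v|\le\beta$. Call the resulting tokens \emph{blocks}.
\item Label the block symbols independently. A symbol $b$ gets label $0$ with probability $|b|/(C\ell)$, and otherwise a uniform label from $\{1,\dots,M+1\}$. The label $\lambda(u)$ of a later token is that of its first block.
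\item For $j=0,1,\dots,M$, perform round $j$:
\begin{enumerate}
\item if $j\ge1$, saturate $\lambda(v)=j\le\lambda(u)$;
\item saturate $\lambda(u)=j<\lambda(v)$, excluding pairs with both $\lambda(v)=j+1$ and $|u|\ge\ell-\delta$.
\end{enumerate}
\item Saturate the condition that is always true.
\end{enumerate}

By Lemma~\ref{lem:spell}, at most $k$ merges are made. The algorithm tries all $\ell\le\ln^2k$ and $C\le\ln k$ and returns the best sequence, which takes polynomial time. Figure~\ref{fig} illustrates step~3. Steering merges by random labels of symbols is an idea familiar from recompression~\cite{jez}.

\begin{figure}[t]
\begin{align*}
&\text{after round }0\text{(b):}&&\mathtt{[0\,2\,3]\ 1\ 2\ 1\ 3\ 2\ 1\ 3\ 2}\\
&\text{after round }1\text{(a):}&&\mathtt{[0\,2\,3]\ 1\ [2\,1]\ 3\ [2\,1]\ 3\ 2}\\
&\text{after round }1\text{(b):}&&\mathtt{[0\,2\,3]\ [1\,2\,1\,3]\ [2\,1]\ 3\ 2}\\
&\text{after round }2\text{(a):}&&\mathtt{[0\,2\,3]\ [1\,2\,1\,3]\ [2\,1]\ [3\,2]}\\
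&\text{after round }2\text{(b):}&&\mathtt{[0\,2\,3]\ [1\,2\,1\,3]\ [2\,1\,3\,2]}
\end{align*}
\caption{Step 3 on a small example. Digits are labels of blocks, and a growing token may stop once it has three blocks. After round $j$(a), the only token with label $j$ is the one next to the finished part.}\label{fig}
\end{figure}

\paragraph{Good segments.}
Cut $s$ in front of every block of label $0$, and call the parts \emph{segments}. In step~3 the right token of a merge never has label $0$, so no merge of this step crosses a cut. A segment is \emph{good} if
\begin{enumerate}
\item[(G1)] it starts with a block of label $0$ and has length at most $M\ell/2$;
\item[(G2)] all its substrings of length at most $\ell$ are admissible;
\item[(G3)] for every $j\in\{1,\dots,M+1\}$, any $\delta$ consecutive positions in it include the first position of a block of label $j$.
\end{enumerate}
Otherwise it is \emph{bad}.

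\begin{lemma}\label{lem:relay}
Let $\delta\ge1$. After step 3, every token of a good segment, except possibly the last, has length at least $\ell-\delta$.
\end{lemma}

\begin{proof}
We show by induction that after round $j$ the segment is in one of two states.
\begin{itemize}
\item It is \emph{finished}: all its tokens have labels at most $j$, and all but the last have length at least $\ell-\delta$.
\item It consists of $j+1$ tokens with labels $0,\dots,j$, each of length at least $\ell-\delta$, followed by a \emph{tail}. The tail starts with a block of label $j+1$, and its tokens start exactly at its blocks of label greater than $j$.
\end{itemize}
Later rounds do not change a finished segment, so consider round $j$ on an unfinished one.

If $j\ge1$, step (a) acts only on the tail. It cannot remove the boundary in front of the tail, since the token to its left has label $j-1$. Every other boundary in front of a block of label $j$ satisfies the condition. The step never removes a boundary in front of a block of label $M+1$. By (G3), the pairs that it considers therefore have length at most $\delta$, and by (G2) they are admissible. So all these other boundaries are removed.

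At the start of step (b), the segment thus has exactly one token $u$ of label $j$. This token has length at most $\delta$, and the tokens after it start exactly at the blocks of label greater than $j$. The same is true for $j=0$.

Let $p$ be the first start of a block of label $j+1$ at distance at least $\ell-\delta$ from the start of $u$. If the segment has no such block, let $p$ be its end. By (G3), $p$ is at distance at most $\ell$ from the start of $u$. By (G2), step (b) therefore extends $u$ one token at a time until it reaches $p$, and there it stops. This leaves one of the two states.

Finally, $(M+1)(\ell-\delta)>M\ell/2$, so by (G1) the segment is finished after round $M$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $C$ be a sufficiently large constant and $\ell=\lfloor(1-1/C)\Lambda\rfloor$. The expected total length of the bad segments is at most $(\eta_C+o(1))\,n$, where $\eta_C\to0$ as $C\to\infty$.
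\end{lemma}

\begin{proof}
Call a block \emph{long} if its length exceeds $\beta/2$. Let $E$ be the union of all inadmissible intervals of length at most $\ell$ and all long blocks whose symbol occurs again within the next $M\ell$ positions. This set does not depend on the labels.

The first part of $E$ is sparse by Lemma~\ref{lem:rare}. A block in the second part contains at least $\beta/4$ consecutive positions whose window of length $\lfloor\beta/4\rfloor$ recurs within distance $M\ell$. These positions violate Lemma~\ref{lem:typ}(b). So $E$ is sparse.

All but $o(n)$ positions $i$ are farther than $M\ell$ from $E$ and from the ends of $s$. Fix such an $i$. Let $W$ consist of the $\lfloor M\ell/4\rfloor$ positions up to $i$ and the equally many positions after $i$.

Blocks have length at most $\beta$, and by step~1 two adjacent blocks in $W$ have total length above $\beta$. Every subinterval of $W$ of length $x\ge6\beta$ thus contains at least $x/(4\beta)$ long blocks. The long blocks in $W$ have distinct symbols, so their labels are independent. We bound the probability of two kinds of failure.
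\begin{itemize}
\item Each half of $W$ contains $\Omega(M\ell/\beta)$ long blocks, each of which has label $0$ with probability at least $\beta/(2C\ell)$. So the half contains no block of label $0$ with probability at most $e^{-\Omega(M/C)}=e^{-\Omega(C)}$.
\item Cut $W$ into $O(MC)$ pieces of length $\lfloor\delta/2\rfloor$, ignoring a shorter last piece. Each piece contains $\Omega(C^3)$ long blocks, each of which has a given positive label with probability at least $1/(2M+2)$. So the piece misses that label with probability at most $e^{-\Omega(C)}$.
\end{itemize}
With probability at least $1-\eta_C$, where $\eta_C=O(C^5)e^{-\Omega(C)}$, there is no failure. The segment containing $i$ then lies in $W$ and is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Take $C$ and $\ell$ as in Lemma~\ref{lem:good}. The algorithm tries these values once $n$ is large. The expected number of segments is at most $1+n/(C\ell)$.

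After step~4, every adjacent pair spells an inadmissible string. There are thus at most $2\sqrt k\cdot n\ell/k=o(m)$ tiny pairs. Count the final tokens by the segment in which they start, using Lemma~\ref{lem:relay} for good segments and~\eqref{eq:count} for bad ones. Their expected number is at most
\[
\frac n{\ell-\delta}+O\Big(\frac n{C\ell}\Big)+\frac{2\eta_Cn}{\gamma\Lambda}+o(m)
~=~\Big(1+O(1/C)+\frac{2\eta_C}\gamma+o(1)\Big)\,m.
\]
Since $C$ can be taken arbitrarily large, the output has at most $(1+o(1))m$ tokens in expectation. By~\eqref{eq:converse} it always has at least $(1-o(1))m$. Markov's inequality, applied to the excess over this lower bound, completes the proof.
\end{proof}

\section{Lower bound for nested sequences}\label{sec:nested}

In this section we prove the first part of Theorem~\ref{thm:nested}. The construction for the second part is in Appendix~\ref{app}.

Fix a sequence $\cR$ of partial merges. For $\tau\in[1,2]$, the string \emph{at time $\tau$} is the string after $\lfloor k^\tau\rfloor$ merges. Let $N(\tau)$ be its number of tokens, and let
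\[
I=\int_1^2N(\tau)\,d\tau.
\]
We have $I\ln k=\sum_{k\le j<k^2}T_j(\cR)\ln(1+1/j)$. Theorem~\ref{thm:opt} holds for all budgets, and hence uniformly for $j\in[k,k^2)$. The denominator of the mean ratio is therefore $(1+o(1))\,nh\ln2$, and
\begin{equation}\label{eq:rho}
\rho(\cR,k)=(1+o(1))\,\frac I{m\ln2}.
\end{equation}

\begin{lemma}\label{lem:longtime}
Fix $\eps>0$. There is a sparse set containing every token that is present at some time $\tau\in[1,2]$ and is longer than $(\tau+\eps)\Lambda$.
\end{lemma}

\begin{proof}
Choose a finite grid of times that includes $1$ and $2$ and has spacing at most $\eps/2$. A token as in the statement lies inside a token at the next grid time $\tau'$. That token is longer than $(\tau'+\eps/2)\Lambda\ge(1+\eps/4)\tau'\Lambda$. Apply Lemma~\ref{lem:long} to each of the budgets $\lfloor k^{\tau'}\rfloor$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:nested}]
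For a token $w$ at time $2$, let $b(w)\in[1,2]$ be the first time at which it is present. Its interval holds at least two tokens before time $b(w)$, and one token afterwards. It thus contributes at least
\[
2\,(b(w)-1)+(2-b(w))=b(w)
\]
to $I$. Outside the sparse set of Lemma~\ref{lem:longtime}, we have $|w|\le(1+\eps)\,b(w)\Lambda$. Summing over $w$ gives $I\ge(m-o(m))/(1+\eps)$. As $\eps$ is arbitrary, the claim follows from~\eqref{eq:rho}.
\end{proof}

Two budgets already suffice to expose a loss.

\begin{corollary}
On every source, every merge sequence has approximation ratio at least $(1+\sqrt2)/2-o(1)$ for one of the budgets $k$ and $\lfloor k^{\sqrt2}\rfloor$, provided that $k^2$ is a budget.
\end{corollary}

\begin{proof}
Suppose that both ratios are at most $r$. As $N$ is non-increasing,
\[
(1-o(1))\,m\le I\le(\sqrt2-1)N(1)+(2-\sqrt2)N(\sqrt2)\le(2\sqrt2-2+o(1))\,rm.\qedhere
\]
\end{proof}

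\section{Approximation ratio of Byte-Pair Encoding}\label{sec:bpe}

The lower bound in Theorem~\ref{thm:bpe} is a special case of Theorem~\ref{thm:nested}. It remains to prove the upper bounds and to show that all three bounds are attained.

\subsection{Upper bounds}

Lemma~\ref{lem:long} says that no algorithm can create long tokens early. The next lemma says that BPE does not postpone short ones. Together they show that, up to small errors, BPE always merges an adjacent pair of \emph{smallest total length}, whatever the source.

\begin{lemma}\label{lem:short}
Fix $\eps\in(0,1)$. After $k$ merges of BPE there are $o(m)$ tiny pairs, and the union of the adjacent pairs of total length at most $(1-\eps)\Lambda$ is sparse.
\end{lemma}

\begin{proof}
Let $\mu_j$ be the largest number of occurrences of a pair after $j$ merges, counting overlaps. The next merge creates at most $\mu_j$ copies of the new symbol and no new occurrence of an old pair. So $\mu_{j+1}\le\mu_j$. A merge of BPE also shortens the string by at least $\mu_j/2$. Hence $\mu_k\le2n/k$.

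By Lemma~\ref{lem:spell}, a pair of symbols is determined by the string that it spells and by the point where this string is split. The number of tiny pairs is thus at most $2\sqrt k\cdot\Lambda\cdot2n/k=o(m)$.

At most $\Lambda k^{1-\eps/4}$ strings of length at most $\Lambda$ are not rare in the sense of Lemma~\ref{lem:rare}. They are spelled by at most $\Lambda^2k^{1-\eps/4}\cdot2n/k=o(m)$ adjacent pairs, whose union is sparse. The remaining pairs in the statement are covered by Lemma~\ref{lem:rare}.
\end{proof}

\paragraph{An upper bound of $2$.}
By Lemma~\ref{lem:short} and~\eqref{eq:count}, all but $o(m)$ adjacent pairs are longer than $(1-\eps)\Lambda$. The lengths of all adjacent pairs sum to at most $2n$. Hence $T_k(\cB)\le(2+o(1))\,m$.

\paragraph{An upper bound of $7/(6\ln2)$.}
By~\eqref{eq:rho}, we need to show that $I\le(7/6+o(1))\,m$. Fix a small $\eps>0$. For the rest of this subsection we measure lengths in units of $\Lambda$, so that $s$ has length $m$. We write $x\lesssim y$ for $x\le y+O(\eps)$.

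Consider two adjacent tokens at time $\tau$ of total length below $\tau-\eps$. They contain an adjacent pair at the preceding time $\tau'$ of the grid in Lemma~\ref{lem:longtime}, and this pair is shorter than $\tau'-\eps/2$. Apply Lemma~\ref{lem:short} at the grid times, take a neighborhood, and add the set from Lemma~\ref{lem:longtime}. We obtain a sparse set $E$ such that the following rules hold for all tokens and pairs not contained in $E$.
\begin{enumerate}
\item[(R1)] A token present at time $\tau$ has length at most $\tau+\eps$.
\item[(R2)] Two tokens that are adjacent at time $\tau$, or just before time $\tau$, have total length at least $\tau-\eps$.
\end{enumerate}
For a token $y$ not contained in $E$, these imply a third rule.
\begin{enumerate}
\item[(R3)] If $y$ is merged with its neighbor $u$, and $c$ is its other neighbor just before this merge, then $|u|\le|c|+2\eps$.
\end{enumerate}

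Call the tokens at time $1$ \emph{atoms}. There are $O(m)$ of them. An atom is \emph{safe} if it and the three atoms on each side of it exist and are disjoint from $E$. By~\eqref{eq:count}, all but $o(m)$ atoms are safe. Every token or pair to which we apply the rules below contains an atom disjoint from $E$.

A \emph{core} is a token created by time $2$ from two atoms. An atom that belongs to no core is a \emph{single}. Let $d(c)$ be the time at which the single $c$ is first merged, or $2$ if it is not merged by then. Define its \emph{excess} as $e(c)=d(c)-1-|c|$. Note that
\begin{equation}\label{eq:excess}
e(c)\le1-|c|.
\end{equation}
A safe single is \emph{late} if $e(c)>10\eps$.

Every token is an atom or contains a core. So $N(\tau)$ is at most the number of atoms still present plus the number of cores created so far. Integrate this bound. A core created at time $d$, together with its two atoms, contributes $2(d-1)+(2-d)=d$. If it contains a safe atom, then by (R2) this is at most its length plus $\eps$. A single $c$ contributes $|c|+e(c)$. Unsafe atoms contribute $o(m)$ in total. Therefore
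\begin{equation}\label{eq:I}
I\le m+\sum_{c\text{ late}}e(c)+O(\eps m)+o(m).
\end{equation}
We will charge the excess of each late single to its two neighbors.

\begin{claim}\label{cl:core}
Let $c$ be late, and let $y$ be an atom adjacent to $c$. Then $y$ forms a core with its other neighboring atom $x$ before time $d(c)$, and $|x|\lesssim|c|$.
\end{claim}

\begin{proof}
Suppose that $y$ is still present just before time $d(c)$. Then (R1) and (R2) give $d(c)\le|c|+1+2\eps$, so $c$ is not late. Hence $y$ is merged earlier, with a token $u$ on its other side. By (R3) and~\eqref{eq:excess}, $|u|\le|c|+2\eps<1-8\eps$. By (R2), two adjacent atoms have total length at least $1-\eps$. So $u$ is an atom.
\end{proof}

\begin{claim}\label{cl:charge}
Let $K$ be a core of length $w$, and let $S$ be the set of singles adjacent to it. Then
\[
\sum_{c\in S,\ c\text{ late}}e(c)~\lesssim~\frac13\Big(w+\frac12\sum_{c\in S}|c|\Big).
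\]
\end{claim}

\begin{proof}
We may assume that $S$ contains a late single. Let $x,y$ be the atoms of $K$. We distinguish two cases.

\emph{Case 1. For each late $c\in S$, the token $K$ is still present just before time $d(c)$.} Then (R2) gives $e(c)\lesssim w-1$ for each late $c\in S$.

Suppose that there is only one late single $c$, adjacent to $y$. By (R1) and Claim~\ref{cl:core}, $w-1\lesssim|x|\lesssim|c|$. So~\eqref{eq:excess} gives $e(c)\lesssim2-w$. Combining the two bounds,
\[
e(c)\lesssim\tfrac23(w-1)+\tfrac13(2-w)=w/3.
\]

Suppose that there are two late singles $c,c'$. By Claim~\ref{cl:core}, $|c|+|c'|\gtrsim w$. The right-hand side of the claim is thus $\gtrsim w/2$. By~\eqref{eq:excess},
\[
e(c)+e(c')\lesssim\min\{2w-2,\ 2-w\}\le w/2.
\]

\emph{Case 2. Some $c\in S$ is late, and $K$ is merged before time $d(c)$.} Say that $c$ is adjacent to $y$. Then $K$ is merged with a token $c'$ adjacent to $x$, and $|c'|\le|c|+2\eps$ by (R3). As in Claim~\ref{cl:core}, $c'$ is an atom. Its first merge is with $K$, so it is a single and belongs to $S$.

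The atom $c'$ was adjacent to $x$ when $K$ was created, so (R3) gives $|y|\lesssim|c'|$. Claim~\ref{cl:core} gives $|x|\lesssim|c|$. It follows that
\[
|c|+|c'|\gtrsim w\qquad\text{and}\qquad|c|\gtrsim\max\{|x|,|y|\}\ge w/2.
\]
By the first inequality, the right-hand side of the claim is $\gtrsim w/2$. By the second and~\eqref{eq:excess}, $e(c)\lesssim1-w/2$. Finally, (R2) gives $e(c')\lesssim w-1$ and $w\gtrsim1$. Whether or not $c'$ is late, the left-hand side is $\lesssim(1-w/2)+(w-1)=w/2$.
\end{proof}

Sum Claim~\ref{cl:charge} over all cores. By Claim~\ref{cl:core}, every late single appears twice on the left. Every single appears at most twice on the right. Hence
\[
2\sum_{c\text{ late}}e(c)\le m/3+O(\eps m).
\]
With~\eqref{eq:I} we get $I\le(7/6+O(\eps)+o(1))\,m$. This completes the proof of Theorem~\ref{thm:bpe}.

\subsection{Tight examples}

We now prove Theorem~\ref{thm:tight}. For $r\in\{2,3\}$ we construct a source on which BPE joins its tokens in perfectly regular groups of $r$. The layout is that of a Toeplitz sequence~\cite{jk}, to which we add random colors.

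\paragraph{The source.}
A uniformly random $r$-adic offset defines nested partitions of $\mathbb Z$ into intervals of length $r^j$, the \emph{nodes of level} $j=0,1,2,\dots$. Each node of level $j+1$ has $r$ children, with \emph{indices} $0,\dots,r-1$ from left to right.

Each node has a \emph{record} consisting of its index and two colors from $\{1,\dots,Q\}$, where $Q$ is a large constant. All siblings share their first color. The siblings with indices $0$ and $1$ also share their second color. Apart from these equalities, colors are independent and uniform.

A letter consists of two records. The first is that of its level-$0$ node. The record of a node of level $j\ge1$ is stored as the second record at the first position of its child with index $1$. Different nodes use different positions. Each unused position gets a second record with index $0$ and two fresh colors.

This process is a factor of the product of the $r$-adic odometer and an i.i.d.\ process, so it is stationary and ergodic. Its entropy rate is positive, because the first records of $n$ letters contain at least $n/r$ independent colors.

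\paragraph{Frequencies.}
Consider a window of $p\le r$ consecutive nodes of level $j$, the first of which has a given index. Records stored in the window can share colors in only two ways.
\begin{itemize}
\item Records of level below $j$ share colors within a node of level $j$, in the same way in every such node.
\item The $p$ records of level $j$ share colors if they belong to siblings.
\end{itemize}
Indeed, the records of siblings of higher level are at least $r^{j+1}$ positions apart.

The window thus has $pD_j-z$ independent colors, where $D_j$ depends only on $j$ and $z$ is the saving among the records of level $j$. The relevant values of $z$ are
\[
\begin{array}{c|cc|ccc|cc}
&\multicolumn{2}{c|}{r=2}&\multicolumn{5}{c}{r=3}\\\hline
\text{indices}&01&10&01&12&20&012&201\\
z&2&0&2&1&0&3&2
\end{array}
\]
All index entries in the window are fixed, except those in the second records at the first positions of the $p$ nodes. By the self-similarity of the offset, the joint distribution of these $p$ entries does not depend on $j$. So there is a constant $c>0$, independent of $j$ and $Q$, such that every possible content of the window has probability between $cQ^{-pD_j+z}$ and $Q^{-pD_j+z}$. We fix $Q>1/c$.

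\paragraph{Behavior of BPE.}
We claim that, for any fixed number of levels and almost surely for all large $n$, BPE proceeds level by level. When the tokens are the nodes of level $j$, it first merges all sibling pairs $01$. If $r=3$, it then merges each of these with its third sibling. Here we disregard the boundedly many tokens in incomplete nodes at the ends of $s$.

The proof is by induction on the merges. The string spelled by a token reveals the indices of its nodes of level $j$. A pair of symbols therefore occurs only with one pattern of indices. The intended pairs are disjoint, so merging one of them does not change the counts of the others. By the ergodic theorem, it suffices to compare probabilities.

While a pair $01$ remains, every unintended pair contains a window of two nodes whose first index is not $0$. Its probability is at most $Q^{-2D_j+1}$. Each intended pair has probability at least $cQ^{-2D_j+2}$, which is larger. In the second phase for $r=3$, every unintended pair contains a window $201$. Its probability is at most $Q^{-3D_j+2}$, against at least $cQ^{-3D_j+3}$ for an intended pair. This proves the claim.

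It follows that BPE has this behavior for the first $K(n)$ merges, for some $K(n)\to\infty$. We consider budgets with $k^2\le K(n)$. Count the sibling pairs $01$ as nodes too, and measure lengths in letters again. By Lemmas~\ref{lem:long} and~\ref{lem:short}, the following holds at any fixed time $\tau$, outside a sparse set. Every node shorter than $(1-\eps)\tau\Lambda$ has been merged, and no node longer than $(1+\eps)\tau\Lambda$ has been. The sparse set meets $o(m)$ tokens. As $N$ is monotone and $N(1)=O(m)$, the times at which $\tau\Lambda$ is within a factor $1\pm\eps$ of a node length contribute only $O(\eps m)$ to $I$.

\paragraph{Doubling.}
Let $r=2$ and $2^j\le\Lambda<2^{j+1}$. If $\Lambda/2^j$ tends to a limit in $(1,2)$, then $T_k(\cB)=(1+o(1))\,n/2^j$, and $T_k(\cB)/\len(s,k)$ tends to the same limit. For any value of $\Lambda/2^j$, put $\tau_0=2^{j+1}/\Lambda$. Then
\[
I=(\tau_0-1)\frac n{2^j}+(2-\tau_0)\frac n{2^{j+1}}+o(m)=(1+o(1))\,m.
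\]
By~\eqref{eq:rho}, $\rho(\cB,k)\to1/\ln2$.

\paragraph{Tripling.}
Let $r=3$, and choose the budget so that $\Lambda=(3/2+o(1))\,3^j$ for some $j=j(n)$. For $1<\tau<4/3$, the tokens are the nodes of level $j$, so $N(\tau)=(3/2+o(1))\,m$. For $4/3<\tau<2$, the sibling pairs $01$ have been merged as well, so $N(\tau)=(1+o(1))\,m$. Hence
\[
I=\Big(\frac13\cdot\frac32+\frac23+o(1)\Big)m=\Big(\frac76+o(1)\Big)m,
\]
and $\rho(\cB,k)\to7/(6\ln2)$. This completes the proof of Theorem~\ref{thm:tight}.

\section{Conclusion and open questions}

On text from an ergodic source, minimizing the number of tokens is asymptotically tractable, and the merge-list format costs nothing. Using one list for all budgets costs a factor $1/\ln2$, and the greedy rule adds at most a factor $7/6$ on average.

We do not know whether the ratio of BPE converges on an i.i.d.\ or Markov source, or whether it stays bounded away from $1$ for all large budgets. Theorem~\ref{thm:tight} shows that a proof of either statement must use more than ergodicity. We also do not know the exact price of being nested for full merges on such sources. For the mean ratio it lies between the two constants of Theorem~\ref{thm:bpe}.

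Our bounds concern the text on which the list is trained, and they come without a rate of convergence. It would be useful to know at which vocabulary size an algorithm that uses the budget starts to beat BPE by a clear margin. Finally, the best worst-case ratio for compression utility, asked for in~\cite{kv}, is not addressed here.

\begin{thebibliography}{99}\small
\bibitem{bxb-tight} K.~Baliga, A.~Xie, A.~Byju. Greedy BPE with replacement counts achieves the tight approximation ratio $(1-e^{-2})/2$. arXiv:2611.08671, 2026.
\bibitem{bxb-fixed} K.~Baliga, A.~Xie, A.~Byju. GreedTok is a $0.3287$-approximation, and greedy tokenizers lose order $1/\log k$ on fixed alphabets. arXiv:2611.07346, 2026.
\bibitem{bxb-hard} K.~Baliga, A.~Xie, A.~Byju. Pair-merge tokenisation is hard to approximate on binary strings and strongly NP-hard on unary datasets. arXiv:2611.13568, 2026.
\bibitem{bcg} D.~Benedetto, E.~Caglioti, D.~Gabrielli. Non-sequential recursive pair substitution: some rigorous results. \emph{J. Stat. Mech.}, P09011, 2006.
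\bibitem{bm} M.~Berglund, B.~van der Merwe. Formalizing BPE tokenization. \emph{NCMA}, 2023.
\bibitem{charikar} M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, A.~Shelat. The smallest grammar problem. \emph{IEEE Trans. Inf. Theory} 51(7), 2005.
\bibitem{ckny} M.~Chrobak, C.~Kenyon, J.~Noga, N.~E. Young. Incremental medians via online bidding. \emph{Algorithmica} 50(4), 2008.
\bibitem{gage} P.~Gage. A new algorithm for data compression. \emph{C Users Journal} 12(2), 1994.
\bibitem{ganczorz} M.~Ga\'nczorz. Entropy bounds for grammar compression. arXiv:1804.08547, 2018.
\bibitem{jk} K.~Jacobs, M.~Keane. 0-1-sequences of Toeplitz type. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 13, 1969.
\bibitem{jez} A.~Je\.z. Approximation of grammar-based compression via recompression. \emph{Theor. Comput. Sci.} 592, 2015.
\bibitem{kastreva} V.~Kastreva, P.~Whittington, D.~Komm, T.~Pimentel. Tokenisation is not in APX. arXiv:2611.34938, 2026.
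\bibitem{mpm} J.~C. Kieffer, E.-H. Yang, G.~J. Nelson, P.~Cosman. Universal lossless compression via multilevel pattern matching. \emph{IEEE Trans. Inf. Theory} 46(4), 2000.
\bibitem{kv} L.~Kozma, J.~Voderholzer. Theoretical analysis of byte-pair encoding. \emph{ESA}, 2026. Extended version: arXiv:2411.08671.
\bibitem{lm} N.~J. Larsson, A.~Moffat. Off-line dictionary-based compression. \emph{Proc. IEEE} 88(11), 2000.
\bibitem{nr} G.~Navarro, L.~Russo. Re-Pair achieves high-order entropy. \emph{DCC}, 2008.
\bibitem{ow} D.~S. Ornstein, B.~Weiss. Entropy and data compression schemes. \emph{IEEE Trans. Inf. Theory} 39(1), 1993.
\bibitem{rjr} N.~Rajaraman, J.~Jiao, K.~Ramchandran. An analysis of tokenization: transformers under Markov data. \emph{NeurIPS}, 2024.
\bibitem{sennrich} R.~Sennrich, B.~Haddow, A.~Birch. Neural machine translation of rare words with subword units. \emph{ACL}, 2016.
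\bibitem{shields} P.~C. Shields. \emph{The Ergodic Theory of Discrete Sample Paths}. AMS, 1996.
\bibitem{tempus} J.~Tempus, P.~Whittington, C.~W. Schmidt, D.~Komm, T.~Pimentel. Tokenisation via convex relaxations. arXiv:2605.22821, 2026.
\bibitem{trg} Tokenization renormalization group. arXiv:2612.07659, 2026.
\bibitem{tunstall} B.~P. Tunstall. \emph{Synthesis of Noiseless Compression Codes}. PhD thesis, Georgia Institute of Technology, 1967.
\bibitem{lz78} J.~Ziv, A.~Lempel. Compression of individual sequences via variable-rate coding. \emph{IEEE Trans. Inf. Theory} 24(5), 1978.
\bibitem{zouhar} V.~Zouhar, C.~Meister, J.~L. Gastaldi, L.~Du, T.~Vieira, M.~Sachan, R.~Cotterell. A formal perspective on byte-pair encoding. \emph{Findings of ACL}, 2023.
\end{thebibliography}

\appendix
\section{An optimal nested sequence of partial merges}\label{app}

We prove the second part of Theorem~\ref{thm:nested}. The construction combines aligned doubling, as in multilevel pattern matching~\cite{mpm}, with the evenly spread phases used in online bidding~\cite{ckny}.

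\paragraph{Construction.}
Fix a large integer $D$, and cut $s$ into $D$ parts of almost equal length. For $d=0,\dots,D-1$, cut part $d$ into pieces of $a_d=\lceil D\,2^{d/D}\rceil$ letters. Join the letters of each piece from left to right. Then join the pieces in aligned pairs, the pairs in aligned pairs, and so on, leaving incomplete groups alone. This defines a binary forest on $s$.

Give an internal node of part $d$ that spells $w$ the symbol $(d,w)$. This symbol determines the symbols of the two children, and nodes with the same symbol are disjoint. Sort the symbols by non-increasing number of nodes, breaking ties by increasing length. Children then precede their parents, so the list is a sequence $\cR$ of partial merges. The forest has fewer than $n$ internal nodes. Every symbol after the first $k$ therefore has at most $n/k$ nodes.

\paragraph{Analysis.}
Fix a budget $k$ and a small $\eps'>0$, and perform the first $k$ merges. Let $\ell_d$ be the largest number of the form $a_d2^i$ that is at most $(1-\eps')\Lambda$. Consider the nodes of length $\ell_d$ in part $d$.

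Those that are not rare, in the sense of Lemma~\ref{lem:rare}, use at most $k^{1-\eps'/4}$ symbols. At most $nk^{-\eps'/4}$ of them are unmerged, and these form a sparse set. The rare ones form a sparse set by Lemma~\ref{lem:rare}.

To count the tokens in these sparse sets, consider the nodes of the largest length $a_d2^i$ that is at most $\gamma\Lambda$. They use at most $\sqrt k$ symbols, so the unmerged ones cover at most $\Lambda\sqrt k\cdot n/k=o(m)$ letters. The merged ones are longer than $\gamma\Lambda/2$. The sparse sets thus contain $o(m)$ tokens. The incomplete groups at the ends of the parts add $O(D\Lambda)=o(m)$ more. Hence
\[
T_k(\cR)\le\sum_{d=0}^{D-1}\frac n{D\ell_d}+o(m)=\frac m{1-\eps'}\cdot\frac1D\sum_{d=0}^{D-1}2^{x_d}+o(m),
\qquad x_d=\log_2\frac{(1-\eps')\Lambda}{\ell_d}\in[0,1).
\]
Modulo $1$, the numbers $x_d$ are within $O(1/D)$ of $D$ equally spaced points. The average of $2^{x_d}$ is therefore
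\[
\int_0^12^x\,dx+O(1/D)=\frac1{\ln2}+O(1/D).
\]
Taking $D$ large and $\eps'$ small, and using~\eqref{eq:converse}, completes the proof. \qed

\end{document}
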